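\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\sgn}{\mathrm{sgn}}
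\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{\textbf{\textsc{Integral stable homology of mapping class groups with coefficients in symmetric powers}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the integral stable homology of mapping class groups of oriented surfaces with coefficients in any tensor product of symmetric powers of the first homology of the surface. At each prime, the answer is given by the homology with constant coefficients and an explicit differential graded algebra. The surfaces may have a boundary component and marked points; closed unmarked surfaces of genus $g$ are treated at the primes not dividing $2g-2$. The proof compares two decompositions of the homology of moduli spaces of surfaces with coloured points.
\end{abstract}

\section*{Introduction}

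The homology of the mapping class group $\Gamma_{g,1}$ of a surface of genus $g$ with one boundary component stabilizes as $g$ grows \cite{Harer}. With constant coefficients, the stable value is known rationally \cite{MW} and modulo each prime \cite{Galatius}. The most natural twisted coefficients are built from the first integral homology group $H$ of the surface. Over $\mathbb{Q}$, Looijenga \cite{Looijenga} treats all Schur functors of $H$ (see also \cite[Appendix B]{RWaut}). Over $\Z$, Kawazumi \cite{Kawazumi} treats the tensor powers $H^{\otimes m}$, which are also the subject of Theorem A(1) of Souli\'e \cite{Soulie}.

A Schur functor of degree $d$ is a direct summand of the $d$-th tensor power at the primes $p>d$, but usually not at smaller primes. The closest result we know at those primes is a splitting theorem of Bianchi \cite{Bianchi}: combined with \cite{BT}, it determines the mod $2$ stable Betti numbers of $\Gamma_{g,1}$ with coefficients in a single symmetric power. For automorphism groups of free groups, integral computations are due to Djament \cite{Djament} and Arone \cite{Arone}.

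Here we treat, at all primes and including the orders of the torsion, the modules
\[
S^{\mu}H=S^{\mu_{1}}H\otimes\cdots\otimes S^{\mu_{r}}H,\qquad\mu\in\N^{r},
\]
where $S^{n}$ is the $n$-th symmetric power. Let $\Gamma_{g,b}^{[s]}$ be the mapping class group of a surface of genus $g$ with $b$ boundary components and $s$ marked points, all fixed pointwise. The answer involves a differential graded $\Z_{(p)}$-algebra $\cA=\bigoplus_{\mu}\cA(\mu)$ which does not depend on $g$ (Definition \ref{def:A}). It is free graded-commutative. Its main generators are Dyer--Lashof words on classes $w_{J,a}$ of degree $|J|-2+2a$, for $\emptyset\neq J\subset\{1,\ldots,r\}$ and $a\geq0$, and its differential is $\partial y=p\cdot\beta y$. Its homology is read off from the K\"unneth formula (Lemma \ref{lem:elementary}).

\begin{thmA}[Theorem \ref{thm:main}]
Let $p$ be a prime, $g\geq2$, $b\in\{0,1\}$ and $s\geq0$. If $b=s=0$, assume that $p\nmid2g-2$. For all $\mu\in\N^{r}$ and all $q$ such that $3(q+|\mu|)\leq2g$, there is an isomorphism
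\[
H_{q}\left(\Gamma_{g,b}^{[s]},S^{\mu}H\right)\otimes\Z_{(p)}\cong\bigoplus_{i+j=q}H_{i}\left(\Gamma_{g,b},H_{j}\left(\cA(\mu)\right)\right),
\]
where $\Gamma_{g,b}$ acts trivially on $H_{j}(\cA(\mu))$.
\end{thmA}

These groups are finitely generated, so Theorem A determines them over $\Z$ as soon as $b+s\geq1$. The case $\mu=(1,\ldots,1)$ is the additive part of Kawazumi's theorem, and it corrects the recursion of \cite[Theorem A(1)]{Soulie} (see Remark \ref{rem:recursion}). Large primes give Looijenga's Betti numbers. More generally, we obtain the mod $p$ stable Betti numbers for every injective strict polynomial functor (Corollary \ref{cor:injective}). Our isomorphisms are not claimed to be natural, and we do not treat the other Schur functors at small primes (see Remark \ref{rem:limits}).

For tensor powers, the stable twisted homology is a sum of shifted copies of the stable homology with constant coefficients. We determine exactly when this persists, and which torsion appears when it does not.

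\begin{thmB}[Theorem \ref{thm:torsion}]
Assume that $\mu_{1}\geq\mu_{2}\geq\cdots$, with $\mu_{2}=0$ if $r=1$.
\begin{enumerate}
\item $H_{*}(\cA(\mu))$ has a direct summand $\Z/p$ if and only if $\mu_{1}\geq p$.
\item For $\rho\geq2$, it has a direct summand $\Z/p^{\rho}$ if and only if $\mu_{1}\geq p^{\rho+1}$ or $\mu_{2}\geq p^{\rho}$.
\item $H_{*}(\Gamma_{\infty,1},S^{\mu}H)\otimes\Z_{(p)}$ is a direct sum of shifted copies of $H_{*}(\Gamma_{\infty,1},\Z_{(p)})$ if and only if $\mu_{1}<p$.
\end{enumerate}
\end{thmB}

To prove Theorem A, we consider the moduli space $E_{\mu}$ of surfaces carrying $\mu_{i}$ distinct unordered points of colour $i$ for each $i$, where points of different colours may coincide. We compute its sign-twisted homology in two ways. On the one hand, it splits in terms of the groups $H_{*}(\Gamma_{g,b}^{[s]},S^{\nu}H)$ and of the homology of braid groups (Proposition \ref{prop:split}). On the other hand, it splits according to the coincidences between colours. A \emph{pattern} $\bm=(m_{J})$ records the number $m_{J}$ of points carrying exactly the set of colours $J$.

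\begin{thmC}[Theorem \ref{thm:decomposition}]
For every module $V$ over $\prod_{i}\fS_{\mu_{i}}$ and every $n\leq2g/3$,
\[
H_{n}\left(E_{\mu},V\right)\cong\bigoplus_{\bm}H_{n-c(\bm)}\Big(B\Gamma_{g,b}\times\prod_{J}B\left(SO(2)\wr\fS_{m_{J}}\right),V\Big),
\]
where $\bm$ runs over the patterns of $\mu$ and $c(\bm)=2\sum_{J}m_{J}(|J|-1)$.
\end{thmC}

Several ideas come from earlier work. Looijenga \cite{Looijenga} stratifies the powers of the universal curve by coincidences. That symmetric powers of $H$ occur in the sign-twisted homology of configuration spaces goes back to the work surveyed in \cite{CM}, and Proposition \ref{prop:split} is an integral chain-level counterpart of the mod $2$ result of \cite{Bianchi}. Symmetric products are used as models for derived functors in \cite{Arone}. For one colour, Theorem C is the theorem of B\"odigheimer and Tillmann \cite{BT}, which Basualdo Bonatto \cite{Bonatto} and Kranhold \cite{Kranhold} extend to factorization homology. Our use of transfers follows the classical proofs of stable splittings of configuration spaces.

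Section \ref{sec:framework} defines $\cA$ and collects the classical results that we need. Section \ref{sec:conf} establishes the first splitting. Section \ref{sec:stable} proves Theorem C, deduces Theorem A, and ends with applications, including Theorem B.

\paragraph{General notations.}
We fix a prime $p$ and write $R=\Z_{(p)}$ and $H_{R}=H\otimes R$. The standard basis of $\N^{r}$ is $e_{1},\ldots,e_{r}$. We set $e_{J}=\sum_{i\in J}e_{i}$, $|\mu|=\sum_{i}\mu_{i}$ and $t^{\mu}=\prod_{i}t_{i}^{\mu_{i}}$. The symmetric group is $\fS_{n}$, the braid group is $\mathbf{B}_{n}$, and $\sgn$ is their sign representation over $R$. For a complex $K$, the shift $K[n]$ raises degrees by $n$ and $K^{\vee}$ is the derived $R$-linear dual. The ordered and unordered configuration spaces of $n$ points in $M$ are $F_{n}(M)$ and $\Conf_{n}(M)$. A free graded-commutative algebra is always exterior on its odd generators and polynomial on its even ones, also when $p=2$.

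\tableofcontents

\section{Algebraic and topological framework}\label{sec:framework}

This section introduces the algebra $\cA$ and the series with which we compare homology groups. It also states the results on symmetric groups, braid groups and mapping class groups used later.

\paragraph{Bockstein series.}

\begin{defn}
Let $A$ be a graded $R$-module which is bounded below and finitely generated in each degree. Let $f_{n}$ be the rank of $A_{n}$ and, for $\rho\geq1$, let $\tau_{n,\rho}$ be the number of its cyclic summands $\Z/p^{c}$ with $c\geq\rho$. We set
\[
P_{\rho}(A)=\sum_{n}\left(f_{n}+\tau_{n,\rho}+\tau_{n-1,\rho}\right)u^{n}.
\]
\end{defn}

For a complex $K$ of free $R$-modules with such homology, we write $P_{\rho}(K)=P_{\rho}(H_{*}(K))$. This is the Poincar\'e series of the $\rho$-th page of the Bockstein spectral sequence of $K$. In particular, $P_{1}(K)$ is the Poincar\'e series of $H_{*}(K\otimes\F_{p})$. For a group $G$, we abbreviate $P_{\rho}(H_{*}(G,R))$ to $P_{\rho}(G)$.

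\begin{lem}\label{lem:series}
The series $P_{\rho}$ are additive for direct sums and multiplicative for tensor products of complexes. Moreover, $A_{n}\cong A'_{n}$ for all $n\leq N$ if and only if $P_{\rho}(A)\equiv P_{\rho}(A')$ modulo $u^{N+1}$ for all $\rho\geq1$.
\end{lem}

\begin{proof}
Additivity is clear. Multiplicativity follows from the K\"unneth formula, since the tensor product and the torsion product of $\Z/p^{c}$ and $\Z/p^{c'}$ are both $\Z/p^{\min(c,c')}$. The coefficient of $u^{n}$ for large $\rho$ is $f_{n}$, and the numbers $\tau_{n,\rho}$ are then recovered by induction on $n$.
\end{proof}

If $K=\bigoplus_{\mu\in\N^{r}}K(\mu)$ has an additional grading, called the \emph{weight}, we set
\[
\bP_{\rho}(K)=\sum_{\mu}u^{|\mu|}P_{\rho}(K(\mu))\,t^{\mu}.
\]
This series is again multiplicative.

\paragraph{The algebra of words.}
For $\emptyset\neq J\subset\{1,\ldots,r\}$ and $a\in\N$, let $w_{J,a}$ be a symbol of degree $|J|-2+2a$ and weight $e_{J}$.

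\begin{defn}\label{def:word}
A \emph{word} of length $\ell\geq0$ on a symbol $w$ is an expression
\[
v=\beta^{\epsilon_{1}}Q^{n_{1}}\cdots\beta^{\epsilon_{\ell}}Q^{n_{\ell}}w,\qquad\epsilon_{i}\in\{0,1\},\ n_{i}\in\Z,
\]
of degree $|v|=|w|+\sum_{i}(2n_{i}(p-1)-\epsilon_{i})$ and weight $p^{\ell}\wt(w)$, such that:
\begin{itemize}
\item $n_{i}\leq pn_{i+1}-\epsilon_{i+1}$ for $1\leq i<\ell$;
\item $2n_{1}>|\beta^{\epsilon_{2}}Q^{n_{2}}\cdots\beta^{\epsilon_{\ell}}Q^{n_{\ell}}w|$ if $\ell\geq1$.
\end{itemize}
A \emph{braid word} is a word on some $w_{\{i\},0}$ in which all the $n_{j}$ are zero. This includes $w_{\{i\},0}$ itself.
\end{defn}

Explicitly, the braid words are the $(Q^{0})^{\ell}w_{\{i\},0}$ for $\ell\geq0$, of degree $-1$, and the $\beta(Q^{0})^{\ell}w_{\{i\},0}$ for $\ell\geq1$, of degree $-2$.

\begin{lem}
All other words have nonnegative degree. There are finitely many words of each degree and weight.
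\end{lem}

\begin{proof}
Let $v=\beta^{\epsilon_{1}}Q^{n_{1}}v'$ be a word. If $v'=\beta^{\epsilon_{2}}Q^{n_{2}}v''$, then $2(pn_{2}-\epsilon_{2})\geq2n_{1}>|v'|$, which gives $2n_{2}>|v''|$. So $v'$ is a word, and we argue by induction on the length. If $|v'|\geq0$, then $n_{1}\geq1$ and $|v|>|v'|$. If $v'$ is a braid word of degree $-1$, then either $n_{1}=0$ and $v$ is a braid word, or $n_{1}\geq1$ and $|v|\geq2p-4\geq0$. If $v'$ is a braid word of degree $-2$, the two conditions $-1<n_{1}\leq-1$ are incompatible. Finiteness follows, since all the $n_{i}$ are nonnegative and the weight bounds the length.
\end{proof}

The conditions of Definition \ref{def:word} do not involve $\epsilon_{1}$. Hence the words of positive length come in pairs $(y,\beta y)$, where $y$ has $\epsilon_{1}=0$. We define a differential on the free graded-commutative $R$-algebra on all words by
\[
\partial w_{J,a}=0,\qquad\partial y=p\cdot\beta y,\qquad\partial(\beta y)=0.
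\]
Let $\cW_{J}$ be the subalgebra generated by the words on the symbols $w_{J,a}$, $a\in\N$. Let $\cB_{i}\subset\cW_{\{i\}}$ be the subalgebra generated by the braid words on $w_{\{i\},0}$.

\begin{defn}\label{def:A}
For $b\in\{0,1\}$ and $s\in\N$, let $\cA$ be the free graded-commutative $R$-algebra on the following generators:
\begin{itemize}
\item all the words which are not braid words, except that the $r$ words $w_{\{i\},1}$ of length zero are also omitted when $b=0$;
\item for $1\leq j\leq s$, a cycle $\xi_{j}$ of degree $2$ and weight $0$;
\item for $1\leq j\leq s$ and $1\leq i\leq r$, a cycle $\eta_{i,j}$ of degree $1$ and weight $e_{i}$.
\end{itemize}
Its differential is $\partial$, and $\cA(\mu)$ is its subcomplex of weight $\mu$.
\end{defn}

\begin{lem}\label{lem:elementary}
Each of $\cA$, $\cW_{J}$ and $\cB_{i}$ is the tensor product of an algebra with zero differential and of the subalgebras $\mathcal{E}(y)$ generated by its pairs $(y,\beta y)$. The homology of $\mathcal{E}(y)$ consists of $R$ in weight $0$ and, for each $k\geq1$, of one cyclic group in weight $k\,\wt(y)$. This group is $R/p$ in degree $k(|y|-1)$ if $|y|$ is odd, and $R/kp$ in degree $k|y|-1$ if $|y|$ is even.
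\end{lem}

\begin{proof}
We have $\partial(y(\beta y)^{k-1})=p(\beta y)^{k}$ in the first case, and $\partial(y^{k})=kp\,y^{k-1}\beta y$ in the second.
\end{proof}

The $\mathcal{E}(y)$ are analogues of Cartan's elementary complexes. Comparing generators, we obtain
\begin{equation}\label{eq:generators}
\prod_{J}\bP_{\rho}(\cW_{J})\cdot\left(\frac{\prod_{i}(1+u^{2}t_{i})}{1-u^{2}}\right)^{s}=\bP_{\rho}(\cA)\cdot\Theta_{\rho},\qquad\text{where }\Theta_{\rho}=\prod_{i=1}^{r}\bP_{\rho}(\cB_{i})\,(1+u^{2}t_{i})^{1-b}.
\end{equation}
All these series lie in $\Z[[u,t_{1},\ldots,t_{r}]]$, and $\Theta_{\rho}$ is invertible because it equals $1$ at $t=0$.

\paragraph{Wreath products and braid groups.}
The next statement rephrases computations of May and F.~Cohen \cite{CLM}.

\begin{prop}\label{prop:CLM}
For all $\rho\geq1$:
\begin{align*}
\bP_{\rho}(\cW_{J})&=\sum_{m\geq0}u^{2m(|J|-1)}P_{\rho}\left(H_{*}\left(B(SO(2)\wr\fS_{m}),\sgn^{\otimes|J|}\right)\right)t^{me_{J}},\\
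\bP_{\rho}(\cB_{i})&=\sum_{m\geq0}P_{\rho}\left(H_{*}(\mathbf{B}_{m},\sgn)\right)t_{i}^{m}.
\end{align*}
\end{prop}

\begin{proof}
The space $Z=S^{|J|}\wedge\mathbb{C}P_{+}^{\infty}$ is connected. Its reduced homology is free, with one basis element in degree $|w_{J,a}|+2$ for each $a\in\N$. Its $m$-th extended power $D_{m}Z$ is the Thom space over $B(SO(2)\wr\fS_{m})$ of $|J|$ copies of the permutation representation. The first formula thus amounts to the equality of the series $P_{\rho}$ of $\widetilde{H}_{*}(D_{m}Z,R)$ and of $\cW_{J}(me_{J})[2m]$. Replacing $n_{i}$ by $n_{i}+p^{\ell-i}$ is a bijection from the words on a symbol of degree $e$ to the words on a symbol of degree $e+2$, and it raises degrees by $2p^{\ell}$. We may therefore absorb the shift and use words on the basis of $\widetilde{H}_{*}(Z)$.

For odd $p$, \cite[Theorem I.4.1]{CLM} states that $\bigoplus_{m}\widetilde{H}_{*}(D_{m}Z,\F_{p})$ is the free graded-commutative algebra on these words, a word of length $\ell$ lying in the summand $m=p^{\ell}$. For $p=2$, we read $Q^{n}$ and $\beta Q^{n}$ as the operations usually written $Q^{2n}$ and $Q^{2n-1}$. The same theorem then gives the polynomial algebra on all the words except the $\beta Q^{n}v$ with $|v|=2n-1$. These exceptional words are precisely the squares of the polynomial generators $v$ of odd degree. Since $\F_{2}[v]\cong\Lambda(v)\otimes\F_{2}[v^{2}]$ additively, the count is the same as for odd $p$. This settles the case $\rho=1$.

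For $\rho\geq2$, \cite[Theorem I.4.13]{CLM} describes the $\rho$-th page of the Bockstein spectral sequence. It is the free graded-commutative algebra on the basis of $\widetilde{H}_{*}(Z)$ and on the classes $y^{p^{\rho-1}}$ and their $\rho$-th Bocksteins, where $y$ runs over the words of positive length and even degree with $\epsilon_{1}=0$. Lemma \ref{lem:elementary} gives the same series for $\cW_{J}$.

Finally, $\bigoplus_{m}H_{*}(\mathbf{B}_{m},\sgn\otimes\F_{p})[m]$ is $H_{*}(\Omega^{2}S^{3},\F_{p})$. By \cite[Chapter III, \S3]{CLM}, it is additively $\Lambda(x_{0},x_{1},\ldots)\otimes\F_{p}[\beta x_{1},\beta x_{2},\ldots]$, where $x_{\ell}$ has degree $2p^{\ell}-1$ and lies in the summand $m=p^{\ell}$ (for $p=2$, $\beta x_{\ell}=x_{\ell-1}^{2}$). The second and later Bockstein pages are $\Lambda(x_{0})$. After the shift by $-2m$, these generators match the braid words, and Lemma \ref{lem:elementary} gives the second formula.
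\end{proof}

\paragraph{Diffeomorphism groups.}
\textbf{From now on, $\varSigma$ is a compact connected oriented surface of genus $g\geq2$ with $b\in\{0,1\}$ boundary components, and $M$ is its interior.} Let $\cG^{[s]}$ be the group of orientation-preserving diffeomorphisms of $\varSigma$ fixing the boundary and $s$ marked points pointwise, and let $\cG=\cG^{[0]}$. The components of $\cG^{[s]}$ are contractible \cite{EE,ES}, and $\pi_{0}\cG^{[s]}=\Gamma_{g,b}^{[s]}$. This group is of type $FP_{\infty}$. It acts on $H=H_{1}(\varSigma,\Z)$, and the intersection form identifies $H$ with its dual. We use Harer's stability theorem in the range due to Boldsen \cite{Boldsen} and Randal-Williams \cite{RWres}.

\begin{thm}\cite[Theorems 1.1 and 1.2]{Wahl}\label{thm:harer}
For $k\geq0$, the map $H_{n}(\Gamma_{g,k+1},\Z)\to H_{n}(\Gamma_{g,k},\Z)$ given by gluing a disc is bijective if $3n\leq2g$ and surjective if $3n\leq2g+3$.
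\end{thm}

\section{Twisted homologies of configuration spaces}\label{sec:conf}

This section describes the sign-twisted chains of $\Conf_{n}(M)$ together with the action of the mapping class group. We first express them as derived exterior powers, and then split them. \textbf{Throughout Section \ref{sec:conf}, we write $\Gamma=\Gamma_{g,b}^{[s]}$.}

The map of simplicial groups $\Sing\,\cG^{[s]}\to\Gamma$ is a weak equivalence. It therefore identifies the homotopy category of simplicial $R[\Sing\,\cG^{[s]}]$-modules with the connective part of the derived category $D(R\Gamma)$. A $\cG^{[s]}$-space $Z$ thus has a chain complex $C_{*}(Z)\in D(R\Gamma)$, and the hyperhomology $H_{*}(\Gamma,C_{*}(Z))$ is the homology of the Borel construction of $Z$. Morphisms $C_{*}(Z)\to R[n]$ are equivariant cohomology classes of degree $n$. The same holds for pairs of spaces, and for the group $\cG^{[s]}\times\fS_{n}$.

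Applied degreewise, the exterior power $\Lambda^{n}$ preserves weak equivalences between degreewise $R$-free simplicial modules. It thus induces a functor $L\Lambda^{n}$ on the connective part of $D(R\Gamma)$.

\subsection{A general duality result}

Let $X=M\cup\{\infty\}$ be $\varSigma/\partial\varSigma$ if $b=1$, and $\varSigma$ with a disjoint basepoint if $b=0$.

\begin{lem}\label{lem:duality}
For all $n$, there is an isomorphism in $D(R\Gamma)$:
\[
C_{*}\left(\Conf_{n}(M),\sgn\right)\simeq\left(L\Lambda^{n}\widetilde{C}_{*}(X)\right)^{\vee}[2n].
\]
The same statement holds when $\varSigma$ is a disc and the group is trivial.
\end{lem}

\begin{proof}
Write $F=F_{n}(M)$. Let $\Delta=X^{n}\setminus F$, which is the union of the subspaces $\{x_{i}=x_{j}\}$ and $\{x_{i}=\infty\}$. Let $K$ be the quotient of $R[\Sing\,X^{n}]$ by the simplices lying in one of these subspaces. They are subcomplexes of an $\fS_{n}$-invariant triangulation of $X^{n}$, and $\fS_{n}$ acts freely on the complement of $\Delta$. Hence $K\simeq C_{*}(X^{n},\Delta)$, and over $R\fS_{n}$ this is quasi-isomorphic to a bounded complex of finitely generated free modules.

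In each simplicial degree, a basis of $K$ is given by the $n$-tuples of pairwise distinct singular simplices of $X$, none of which is the constant simplex at $\infty$. So $K$ is degreewise free over $R\fS_{n}$, and there is a strictly equivariant isomorphism of simplicial modules
\begin{equation}\label{eq:exterior}
K\otimes_{R\fS_{n}}\sgn\cong\Lambda^{n}\left(\widetilde{R}[\Sing\,X]\right).
\end{equation}

The diagonal copy $\delta$ of $F$ is closed in $F\times X^{n}$ and disjoint from $F\times\Delta$. It is a connected submanifold of codimension $2n$ of the open subset $F\times F$. Its normal bundle is oriented, and $\cG^{[s]}\times\fS_{n}$ preserves this orientation because $M$ has even dimension. The cohomology of the pair $(F\times X^{n},(F\times X^{n})\setminus\delta)$ therefore vanishes below degree $2n$, and in degree $2n$ it is generated by an invariant Thom class. By the spectral sequence of the Borel construction, this class lifts to equivariant cohomology.

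Restricting the lift to the pair $(F\times X^{n},F\times\Delta)$ gives a morphism $C_{*}(F)\otimes K\to R[2n]$ in $D(R[\Gamma\times\fS_{n}])$. Its adjoint $C_{*}(F)\to K^{\vee}[2n]$ induces on homology the slant product with the Thom class. This is the Poincar\'e--Lefschetz isomorphism $H_{i}(F)\cong H^{2n-i}(X^{n},\Delta)$, so the adjoint is an isomorphism.

We now apply $-\otimes_{R\fS_{n}}^{L}\sgn$. The norm map $K^{\vee}\otimes_{R\fS_{n}}^{L}\sgn\to(K\otimes_{R\fS_{n}}^{L}\sgn)^{\vee}$ is natural in $K$, hence $\Gamma$-equivariant. It is an isomorphism by the finiteness property of $K$ noted above. We conclude using (\ref{eq:exterior}). The proof for the disc is identical.
\end{proof}

\subsection{Splitting of the twisted chains}

\textbf{From now on, except in Section \ref{sec:decomposition}, we assume that $b+s\geq1$ or that $p\nmid2g-2$.}

\begin{lem}\label{lem:formal}
In $D(R\Gamma)$, the complex $\widetilde{C}_{*}(X)$ is isomorphic to $H_{R}[1]\oplus R[2]$ if $b=1$, and to $R\oplus H_{R}[1]\oplus R[2]$ if $b=0$.
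\end{lem}

\begin{proof}
Let $C=C_{*}(M)\simeq C_{*}(\varSigma)$. By Lemma \ref{lem:duality} for $n=1$, we have $\widetilde{C}_{*}(X)\simeq C^{\vee}[2]$.

There is a morphism $\sigma:R\to C$ which is bijective on $H_{0}$. If $b+s\geq1$, it is given by a point of $\varSigma$ fixed by $\cG^{[s]}$. If $b=s=0$, then $C\simeq C^{\vee}[2]$, and the equivariant Euler class of the tangent bundle is a morphism $C\to R[2]$ inducing multiplication by the unit $2-2g$ on $H_{2}$. We take its dual for $\sigma$.

If $b=1$, then $\sigma$ splits the augmentation, so that $C\simeq R\oplus H_{R}[1]$, and we dualize. If $b=0$, then $\widetilde{C}_{*}(X)=C$, and the dual of $\sigma$ is a morphism $C\to R[2]$ which is bijective on $H_{2}$. Together with the truncation, it gives $C\simeq R[2]\oplus\tau_{\leq1}C$. Then $\sigma$ gives $\tau_{\leq1}C\simeq R\oplus H_{R}[1]$.
\end{proof}

\begin{prop}\label{prop:split}
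For all $n$, there is an isomorphism in $D(R\Gamma)$
\[
C_{*}\left(\Conf_{n}(M),\sgn\right)\simeq\bigoplus_{\substack{i+j+l=n\\0\leq l\leq1-b}}S^{i}H_{R}\otimes C_{*}\left(\mathbf{B}_{j},\sgn\right)[i+2l],
\]
where $\Gamma$ acts trivially on $C_{*}(\mathbf{B}_{j},\sgn)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:formal} and the formula for the exterior powers of a direct sum,
\[
L\Lambda^{n}\widetilde{C}_{*}(X)\simeq\bigoplus_{\substack{i+j+l=n\\0\leq l\leq1-b}}L\Lambda^{i}(H_{R}[1])\otimes L\Lambda^{j}(R[2])\otimes\Lambda^{l}R.
\]
By the d\'ecalage theorem \cite[Proposition I.4.3.2.1]{Illusie}, the homology of $L\Lambda^{i}(H_{R}[1])$ is concentrated in degree $i$, where it is naturally the $i$-th divided power of $H_{R}$. The dual of this module is $S^{i}(H_{R}^{\vee})\cong S^{i}H_{R}$. The complex $L\Lambda^{j}(R[2])$ has trivial action, and $(L\Lambda^{j}(R[2]))^{\vee}[2j]\simeq C_{*}(\mathbf{B}_{j},\sgn)$ by Lemma \ref{lem:duality} for the disc. The result now follows from Lemma \ref{lem:duality} for $\varSigma$.
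\end{proof}

\section{Twisted stable homologies for symmetric powers}\label{sec:stable}

We first decompose the homology of moduli spaces of surfaces with coloured points. Comparing this decomposition with Proposition \ref{prop:split} then gives the main computation. \textbf{Throughout Section \ref{sec:stable}, we set $N=\lfloor2g/3\rfloor$.}

\subsection{General decomposition for coloured configurations}\label{sec:decomposition}

Let $I$ be a finite set of colours and let $\mu\in\N^{I}$. We denote by $E_{\mu}$ the Borel construction of the $\cG$-space $\prod_{i\in I}\Conf_{\mu_{i}}(M)$. Any module $V$ over $\fS_{\mu}=\prod_{i}\fS_{\mu_{i}}$ defines a local system on $E_{\mu}$.

\begin{defn}
A \emph{pattern} of $\mu$ is a family $\bm=(m_{J})$ of natural numbers, indexed by the nonempty subsets $J\subset I$, such that $\sum_{J}m_{J}e_{J}=\mu$. We set
\[
k(\bm)=\sum_{J}m_{J},\qquad c(\bm)=2\sum_{J}m_{J}(|J|-1),\qquad G_{\bm}=\prod_{J}SO(2)\wr\fS_{m_{J}}.
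\]
The group $\pi_{0}G_{\bm}$ acts on $V$ through the morphism $\prod_{J}\fS_{m_{J}}\to\fS_{\mu}$ under which $\fS_{m_{J}}$ simultaneously permutes a block of size $m_{J}$ in each colour $i\in J$.
\end{defn}

For a tuple of configurations $x=(x_{i})_{i\in I}$, the \emph{type} of a point $z\in\bigcup_{i}x_{i}$ is the set $\{i\mid z\in x_{i}\}$. Let $S^{\bm}\subset E_{\mu}$ be the stratum where there are exactly $m_{J}$ points of type $J$ for every $J$. The underlying surface and its tangent planes at these points define a map $S^{\bm}\to B\cG\times BG_{\bm}$. The following lemma is due to B\"odigheimer and Tillmann \cite{BT}; we include the proof to account for the coefficients and the range.

\begin{lem}\label{lem:decoupling}
The map $H_{n}(S^{\bm},V)\to H_{n}(B\cG\times BG_{\bm},V)$ is bijective for $n\leq N$.
\end{lem}

\begin{proof}
Both spaces lie over $BG_{\bm}$, and $V$ is pulled back from this base. The homotopy fibre of $S^{\bm}\to BG_{\bm}$ is the Borel construction of the space of $k(\bm)$ distinct, ordered and framed points of $M$. This is $B\Gamma_{g,b+k(\bm)}$, and its map to the other fibre $B\Gamma_{g,b}$ is given by gluing discs. By Theorem \ref{thm:harer}, the relative homology of this map of fibres vanishes in degrees at most $N+1$. We conclude with the relative Serre spectral sequence.
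\end{proof}

\begin{thm}\label{thm:decomposition}
For every $\fS_{\mu}$-module $V$ and every $n\leq N$, there is an isomorphism
\[
H_{n}\left(E_{\mu},V\right)\cong\bigoplus_{\bm}T_{n}^{\bm},\qquad\text{where }T_{n}^{\bm}=H_{n-c(\bm)}\left(B\Gamma_{g,b}\times BG_{\bm},V\right)
\]
and $\bm$ runs over the patterns of $\mu$.
\end{thm}

\begin{proof}
Only a finite range of degrees is involved. We may thus replace $B\cG$ by a smooth manifold $B$ with a sufficiently highly connected map to $B\cG$, and the universal bundle by a smooth surface bundle over $B$. Then $E=E_{\mu}$ is a smooth manifold. We omit the coefficients $V$ from the notation.

\emph{Construction of the map.} For a pattern $\bm$, let $\widetilde{E}^{\bm}\to E$ be the finite covering whose points are the $x\in E$ equipped, for each $i$, with a decomposition $x_{i}=\bigsqcup_{J\ni i}x_{i,J}$ such that $x_{i,J}$ has $m_{J}$ elements. Let $Z^{\bm}\subset\widetilde{E}^{\bm}$ be the locus where, for each $J$, the set $x_{i,J}$ does not depend on $i\in J$. We then denote this set by $y_{J}$.

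Fibrewise, $\widetilde{E}^{\bm}$ is an open subset of $\prod_{J}\Conf_{m_{J}}(M)^{J}$, and $Z^{\bm}$ is its intersection with the product of the diagonals. Hence $Z^{\bm}$ is a closed submanifold of codimension $c(\bm)$ with oriented normal bundle. The tangent planes at the points of the $y_{J}$ define a map $Z^{\bm}\to B\times BG_{\bm}$ compatible with the local systems. We define $\phi^{\bm}$ as the composite
\[
H_{n}(E)\xrightarrow{\text{transfer}}H_{n}(\widetilde{E}^{\bm})\longrightarrow H_{n}(\widetilde{E}^{\bm},\widetilde{E}^{\bm}\setminus Z^{\bm})\overset{\text{Thom}}{\cong}H_{n-c(\bm)}(Z^{\bm})\longrightarrow T_{n}^{\bm}.
\]
The same formula defines $\phi^{\bm}$ on $H_{n}(U,U')$ for all open subsets $U'\subset U\subset E$ such that $Z^{\bm}$ has no point over $U'$. These maps are compatible with inclusions of such pairs.

\emph{Triangularity.} Let $U_{j}\subset E$ be the open subset where $\bigcup_{i}x_{i}$ has at least $j$ points. Thus $U_{0}=E$ and $U_{|\mu|+1}=\emptyset$. The difference $U_{j}\setminus U_{j+1}$ is the disjoint union of the strata $S^{\bm}$ with $k(\bm)=j$, each of which is a closed submanifold of $U_{j}$.

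At a point of $Z^{\bm}$, the set $\bigcup_{i}x_{i}=\bigcup_{J}y_{J}$ has at most $k(\bm)$ elements. Equality holds exactly when the $y_{J}$ are pairwise disjoint, and then $y_{J}$ is the set of points of type $J$. Therefore $Z^{\bm}$ has no point over $U_{k(\bm)+1}$, and its part over $U_{k(\bm)}$ maps diffeomorphically onto $S^{\bm}$. The first property shows that the maps $\phi^{\bm}$ give a commutative diagram
\[
\xymatrix{
H_{n}(U_{j+1})\ar[r]\ar[d]^{\phi_{j+1}} & H_{n}(U_{j})\ar[r]\ar[d]^{\phi_{j}} & H_{n}(U_{j},U_{j+1})\ar[d]^{\overline{\phi}_{j}}\\
\bigoplus_{k(\bm)>j}T_{n}^{\bm}\ar[r] & \bigoplus_{k(\bm)\geq j}T_{n}^{\bm}\ar[r] & \bigoplus_{k(\bm)=j}T_{n}^{\bm}
}
\]
whose bottom row consists of the evident inclusion and projection.

Choose disjoint tubular neighbourhoods in $U_{j}$ of the strata $S^{\bm}$ with $k(\bm)=j$. By the second property, over the neighbourhood of $S^{\bm}$ the submanifold $Z^{\bm}$ lies in a single sheet of the covering, in which it is a copy of $S^{\bm}$. The other $Z^{\bm'}$ with $k(\bm')=j$ have no point over this neighbourhood. By excision, $\overline{\phi}_{j}$ is thus the Thom isomorphism
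\[
H_{n}(U_{j},U_{j+1})\cong\bigoplus_{k(\bm)=j}H_{n-c(\bm)}(S^{\bm})
\]
followed by the sum of the maps of Lemma \ref{lem:decoupling}. It is therefore bijective for $n\leq N$.

\emph{Induction.} We show by descending induction on $j$ that $\phi_{j}$ is bijective for all $n\leq N$. This is trivial for $j=|\mu|+1$. If it holds for $j+1$, the left square shows that $H_{n}(U_{j+1})\to H_{n}(U_{j})$ is injective for all $n\leq N$. By the long exact sequence of the pair, the top row is then short exact for all $n\leq N$, and the five lemma applies. The case $j=0$ is the theorem.
\end{proof}

\subsection{The main computation}

\begin{thm}\label{thm:main}
For all $\mu\in\N^{r}$ and all $q$ such that $3(q+|\mu|)\leq2g$,
\[
H_{q}\left(\Gamma_{g,b}^{[s]},S^{\mu}H_{R}\right)\cong\bigoplus_{i+j=q}H_{i}\left(\Gamma_{g,b},H_{j}\left(\cA(\mu)\right)\right).
\]
\end{thm}

\begin{proof}
We write $\Gamma=\Gamma_{g,b}^{[s]}$. We use the colours $0,1,\ldots,r$ with multiplicities $(s,\mu)$, and the module $V=R[\fS_{s}]\otimes\sgn\otimes\cdots\otimes\sgn$. For $\rho\geq1$, we consider the series
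\[
\Phi_{\rho}=\sum_{\mu}u^{|\mu|}P_{\rho}\left(H_{*}(\Gamma,S^{\mu}H_{R})\right)t^{\mu},\qquad\Psi_{\rho}=\sum_{\mu}P_{\rho}\left(H_{*}(E_{(s,\mu)},V)\right)t^{\mu}.
\]

The factor $R[\fS_{s}]$ has the effect of ordering the points of colour $0$. The group $\cG$ acts transitively on $F_{s}(M)$ with stabilizer $\cG^{[s]}$. Hence
\[
H_{*}\left(E_{(s,\mu)},V\right)\cong H_{*}\Big(\Gamma,\bigotimes_{i=1}^{r}C_{*}\left(\Conf_{\mu_{i}}(M),\sgn\right)\Big).
\]
We apply Proposition \ref{prop:split} to each factor. Since $\Gamma$ acts trivially on the chains of the braid groups, Lemma \ref{lem:series} and Proposition \ref{prop:CLM} give
\begin{equation}\label{eq:first}
\Psi_{\rho}=\Phi_{\rho}\cdot\Theta_{\rho}.
\end{equation}

We now compute $\Psi_{\rho}$ modulo $u^{N+1}$ from Theorem \ref{thm:decomposition} and the K\"unneth formula. For $0\notin J$, the group $\fS_{m_{J}}$ acts on $V$ by the character $\sgn^{\otimes|J|}$. By Proposition \ref{prop:CLM}, summing over $m_{J}$ contributes the factor $\bP_{\rho}(\cW_{J})$.

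For the subsets $J$ containing $0$, we have $\sum_{J\ni0}m_{J}=s$. The module $V$ is free over $\prod_{J\ni0}\fS_{m_{J}}$, of rank $s!/\prod_{J\ni0}m_{J}!$. The corresponding homology consists of that many copies of $H_{*}(BSO(2)^{s},R)$. By the multinomial theorem, these subsets together contribute
\[
\frac{1}{(1-u^{2})^{s}}\Big(\sum_{J'\subset\{1,\ldots,r\}}u^{2|J'|}t^{e_{J'}}\Big)^{s}=\left(\frac{\prod_{i}(1+u^{2}t_{i})}{1-u^{2}}\right)^{s}.
\]
In view of (\ref{eq:generators}), we obtain
\begin{equation}\label{eq:second}
\Psi_{\rho}\equiv P_{\rho}(\Gamma_{g,b})\cdot\bP_{\rho}(\cA)\cdot\Theta_{\rho}\pmod{u^{N+1}}.
\end{equation}

As $\Theta_{\rho}$ is invertible, (\ref{eq:first}) and (\ref{eq:second}) give $\Phi_{\rho}\equiv P_{\rho}(\Gamma_{g,b})\,\bP_{\rho}(\cA)$ modulo $u^{N+1}$. Taking the coefficient of $t^{\mu}$ and dividing by $u^{|\mu|}$, we get for all $\rho\geq1$:
\begin{equation}\label{eq:final}
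P_{\rho}\left(H_{*}(\Gamma,S^{\mu}H_{R})\right)\equiv P_{\rho}(\Gamma_{g,b})\,P_{\rho}(\cA(\mu))\pmod{u^{N+1-|\mu|}}.
\end{equation}
The right-hand side is the series of the complex $C_{*}(\Gamma_{g,b},R)\otimes\cA(\mu)$, whose homology is the direct sum in the statement. Lemma \ref{lem:series} concludes the proof.
\end{proof}

\begin{rem}
The hypothesis on $p$ is necessary when $b=s=0$. Indeed, $H_{1}(\Gamma_{g,0},H)\cong\Z/(2g-2)$ by \cite{Morita}, whereas $\cA(1)$ then starts in degree $3$.

When $b=1$ and $s=0$, the range can be enlarged. Boldsen \cite{Boldsen} shows that the homology with coefficients in a system of degree $d$ is independent of $g$ for $3q\leq2g-d-2$. Applied to $S^{\mu}H$, with $d=|\mu|$, this extends Theorem \ref{thm:main} to that range.
\end{rem}

\subsection{Applications}

\subsubsection{Torsion}

We write $H_{q}(\Gamma_{\infty,1},S^{\mu}H_{R})$ for the value of $H_{q}(\Gamma_{g,1},S^{\mu}H_{R})$ for large $g$.

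\begin{thm}\label{thm:torsion}
Assume that $\mu_{1}\geq\mu_{2}\geq\cdots$, with $\mu_{2}=0$ if $r=1$. Then $H_{*}(\cA(\mu))$ has a summand $\Z/p$ if and only if $\mu_{1}\geq p$. For $\rho\geq2$, it has a summand $\Z/p^{\rho}$ if and only if $\mu_{1}\geq p^{\rho+1}$ or $\mu_{2}\geq p^{\rho}$. Finally, the graded module $H_{*}(\Gamma_{\infty,1},S^{\mu}H_{R})$ is a direct sum of shifted copies of $H_{*}(\Gamma_{\infty,1},R)$ if and only if $\mu_{1}<p$.
\end{thm}

\begin{proof}
In Lemma \ref{lem:elementary}, the tensor factor of $\cA$ with zero differential is nonzero in every weight, since it contains the products of distinct $w_{\{i\},a}$ with $a\geq2$. By the K\"unneth formula, $\Z/p^{\rho}$ is therefore a summand of $H_{*}(\cA(\mu))$ if and only if it occurs in the homology of some factor $\mathcal{E}(y)$, in a weight which is componentwise at most $\mu$.

Every word of positive length has weight at least $pe_{i}$ for some $i$, and $y=Q^{1}w_{\{1\},0}$ gives $\Z/p$ in weight $pe_{1}$. This proves the first claim, and shows that there is no torsion if $\mu_{1}<p$.

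For $\rho\geq2$, the group $\Z/p^{\rho}$ only occurs for $y$ of even degree, and it first occurs in weight $p^{\rho-1}\wt(y)$. The symbols $w_{\{i\},a}$ have odd degree, so an even $y$ on such a symbol has length at least $2$. Hence $\wt(y)$ is at least $p^{2}e_{i}$ for some $i$, or at least $p(e_{i}+e_{j})$ for some $i\neq j$. These bounds are attained by the even words $Q^{p-1}\beta Q^{1}w_{\{i\},0}$ and $Q^{1}w_{\{i,j\},0}$. This proves the second claim.

If $\mu_{1}<p$, the last claim follows from Theorem \ref{thm:main}. Conversely, suppose that the twisted homology is a sum of shifted copies of $H_{*}(\Gamma_{\infty,1},R)$. Dividing (\ref{eq:final}) by the invertible series $P_{\rho}(\Gamma_{\infty,1})$ shows that $P_{\rho}(\cA(\mu))$ does not depend on $\rho$. Then $H_{*}(\cA(\mu))$ is torsion-free, and so $\mu_{1}<p$.
\end{proof}

\begin{example}
Let $r=1$, $b=1$ and $s=0$, and write $w_{a}=w_{\{1\},a}$. In weight $2$, the free part of $H_{*}(\cA)$ has the basis $w_{a}w_{a'}$ with $1\leq a<a'$. There is torsion only for $p=2$, with one summand $\Z/2$ for each word $\beta Q^{n}w_{a}$ with $n\geq\max(a,1)$. Assembling the primes, we get
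\[
H_{q}\left(\Gamma_{\infty,1},S^{2}H\right)\cong\bigoplus_{k\geq0}H_{q-2k}\left(\Gamma_{\infty,1},\Z^{\lfloor k/2\rfloor}\oplus(\Z/2)^{\lfloor(k+3)/2\rfloor}\right).
\]
Recall that $H_{1}(\Gamma_{\infty,1},\Z)=0$ and $H_{2}(\Gamma_{\infty,1},\Z)\cong\Z$. For $q=0,1,2$, the groups above are thus $\Z/2$, $0$ and $(\Z/2)^{3}$. The corresponding groups for $S^{3}H$ are $0$, $\Z/2$ and $\Z/3$.

For any prime $p$, the class of lowest degree in weight $p$ is $\beta Q^{1}w_{0}$. Hence $H_{q}(\Gamma_{\infty,1},S^{p}H_{R})$ vanishes for $q<2p-4$ and is $\Z/p$ for $q=2p-4$.
\end{example}

\subsubsection{Tensor powers and injective functors}

\begin{rem}\label{rem:recursion}
Let $b=1$, $s=0$ and $\mu=(1,\ldots,1)\in\N^{m}$. No word of positive length occurs in $\cA(\mu)$, so its differential vanishes. It has a basis indexed by the partitions of $\{1,\ldots,m\}$ in which each block $J$ is labelled by some $a\in\N$, with $a\geq1$ if $|J|=1$. These are the weighted partitions of \cite{Kawazumi}. Isolating the block which contains $m$, we obtain for $m\geq1$ and $3(q+m)\leq2g$:
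\begin{align*}
H_{q}\left(\Gamma_{g,1},H^{\otimes m}\right)\cong{}&\bigoplus_{k\geq0}H_{q-2k-1}\left(\Gamma_{g,1},H^{\otimes(m-1)}\right)\\
&\oplus\bigoplus_{j=2}^{m}\bigoplus_{k\geq0}H_{q-2k-j+2}\left(\Gamma_{g,1},H^{\otimes(m-j)}\right)^{\oplus\binom{m-1}{j-1}}.
\end{align*}
The formula stated in \cite[Theorem A(1)]{Soulie} keeps only the first line. It is correct for $m=1$, but it fails for $m=2$ and $q=0$, since the intersection form maps $H_{0}(\Gamma_{g,1},H^{\otimes2})$ onto $\Z$.
\end{rem}

Let $\mathcal{P}_{d}$ be the category of strict polynomial functors of degree $d$ over $\F_{p}$ \cite{FS}. The character of an object of $\mathcal{P}_{d}$ is a symmetric function. That of $S^{\mu}$ is the complete symmetric function $h_{\mu}$.

\begin{cor}\label{cor:injective}
Let $F$ be an injective object of $\mathcal{P}_{d}$ with character $\sum_{\mu}\kappa_{\mu}h_{\mu}$, where $\mu$ runs over the partitions of $d$. For $3(q+d)\leq2g$, the dimension of $H_{q}(\Gamma_{g,b}^{[s]},F(H\otimes\F_{p}))$ is the coefficient of $u^{q}$ in
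\[
P_{1}(\Gamma_{g,b})\sum_{\mu}\kappa_{\mu}P_{1}(\cA(\mu)).
\]
\end{cor}

\begin{proof}
The functors $S^{\mu}$ are injective, and $\mathrm{Hom}(L,S^{\mu})$ is dual to the $\mu$-weight space of $L$ \cite[\S2]{FS}. The simple functors are indexed by their highest weights, which are the partitions of $d$. Hence the matrix of the multiplicities of the indecomposable injectives in the $S^{\mu}$ is unitriangular, and the $S^{\mu}$ form a basis of the split Grothendieck group of injectives. Taking characters shows that $[F]=\sum_{\mu}\kappa_{\mu}[S^{\mu}]$ in this group. The dimension of homology is additive, so the result follows from (\ref{eq:final}) with $\rho=1$.
\end{proof}

\begin{rem}\label{rem:limits}
If $p>d$, every object of $\mathcal{P}_{d}$ is injective, and Corollary \ref{cor:injective} covers all Schur functors of degree $d$. In general, an injective resolution of $F$ gives a spectral sequence for the homology with coefficients in $F(H\otimes\F_{p})$, and Corollary \ref{cor:injective} gives the stable dimensions of its first page. We do not determine its differentials. In particular, the exterior powers $\Lambda^{d}H$ at the primes $p\leq d$ are not computed here.
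\end{rem}

\end{document}
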